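\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{qu}[thm]{Question}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\newcommand{\pset}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Del}{\mathsf{Del}}
\newcommand{\eps}{\varepsilon}

\title{All Planar Point Sets Have Near-Linear Increasing-Chord Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is open how many edges are needed to connect $n$ points in the plane so that every pair is joined by an increasing-chord path, or by an angle-monotone path of width $\pi/2$. The best previous bound known to us is $O(n^2\log\log n/\log n)$ [Lubiw and Mondal, WG'18]. We show that $6n\ln n$ edges suffice, with at most two edges on each path. With $O(\eps^{-1}n\log n)$ edges, these paths also have stretch at most $1+\eps$. For two-edge paths, the first bound is optimal up to a constant factor, and the second up to a factor $O(\log(1/\eps))$.
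\end{abstract}

\section{Introduction}

Let $\pset$ be a set of $n$ points in $\R^2$, and consider graphs on $\pset$ whose edges are straight segments. Such a graph is a \emph{$t$-spanner} if every two points $u,v$ are joined by a path of length at most $t|uv|$. A short path may still move away from its destination, and two stronger requirements have been studied that forbid this.

A curve has \emph{increasing chords} if $|bc|\le|ad|$ whenever $a,b,c,d$ appear on it in this order. A traveler on such a curve, in either direction, never moves away from any point still to be visited. A polygonal path is \emph{angle-monotone of width $\gamma$} if all its edge vectors lie in one closed cone of aperture $\gamma$. A path of width $\pi/2$ is monotone in both coordinates of some orthonormal frame, so it has increasing chords and stretch at most $\sqrt2$. A graph is called \emph{increasing-chord}, or \emph{angle-monotone of width $\gamma$}, if it has a path of that kind between every two vertices.

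Alamdari et al.~\cite{alamdari} began the study of increasing-chord graphs on a given point set. If Steiner points may be added, linear size is possible~\cite{alamdari}, even with a plane graph~\cite{dfg}. For points in convex position, Dehkordi, Frati and Gudmundsson~\cite{dfg} used $O(n\log n)$ edges and no Steiner points, and Mastakas and Symvonis~\cite{ms} reduced this to $O(n)$.

Arbitrary point sets have been much harder. Linear size is known when the width exceeds $\pi/2$: the half-$\Theta_6$ graph has width $2\pi/3$~\cite{bonichon}, and $O(n/\alpha)$ edges give width $\pi/2+\alpha$~\cite{lm}. However, a path of width greater than $\pi/2$ need not have increasing chords. Dehkordi et al.\ asked whether $o(n^2)$ edges suffice for an increasing-chord graph. Lubiw and Mondal~\cite{lm} showed that they do, by reaching width $\pi/2$ with $O(n^2\log\log n/\log n)$ edges. We know of no better bound, so even the exponent has remained undetermined.

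\begin{qu}\label{q}
Does every set of $n$ points in the plane have an increasing-chord graph, or even an angle-monotone graph of width $\pi/2$, with $n^{1+o(1)}$ edges?
\end{qu}

We answer both parts affirmatively. No general position assumption is needed.

\begin{thm}\label{thm:main}
Every set of $n\ge2$ points in the plane has a graph with at most $6n\ln n$ edges in which every two points $s,t$ are joined by an angle-monotone path of width $\pi/2$ with at most two edges. For every integer $k\ge30$, it has such a graph with at most $24kn\ln n$ edges in which these paths also have length at most $(1+20/k)|st|$.
\end{thm}

Section~\ref{s:lb} shows that any smaller width forces a quadratic number of edges, and that two-edge paths force $\Omega(n\log n)$ edges. We do not determine whether longer paths allow the factor $\log n$ to be removed.

\subparagraph{Our Technique}
The linear-size constructions of~\cite{bonichon,lm} rest on empty triangles. In their work on Yao-Yao graphs, Li and Zhan~\cite{lz} went beyond an argument based on triangles~\cite{bd} by using \emph{curved trapezoids}. These have straight sides in one of finitely many directions, and circular ends. They defined an intermediate graph by the emptiness of such shapes, and measured paths separately along and across the straight sides. For the $1+\eps$ stretch bound, we adapt their shape into a different curved trapezoid, the intersection of a disk and a dyadic strip. Its circular ends control the angle of a path, and its straight sides control the length. There are two steps.
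\begin{enumerate}
\item (Section~\ref{s:del}) We define the \emph{trapezoidal Delaunay graph}, which joins two points if some curved trapezoid contains them and no other point. Although trapezoids of all sizes are allowed, this graph is a union of $4k$ plane graphs.
\item (Section~\ref{s:main}) We order the points at random, assign a trapezoid to each pair, and route the pair through the earliest point of its trapezoid. Every edge used is an edge of the trapezoidal Delaunay graph of a random subset, and this bounds the number of edges.
\end{enumerate}
For the first statement of Theorem~\ref{thm:main}, the strips can be omitted and the disks alone suffice.

\subparagraph{Related Works}
Increasing-chord curves have stretch at most $2\pi/3$~\cite{rote}. Spanners with two-edge paths and $O(n\log n)$ edges, for fixed $\eps$ and with no condition on angles, go back to Arya et al.~\cite{arya}. The order $n\log n$ is known to be necessary for them; see~\cite{cg}. The best dependence on $\eps$ that we know in the plane is $O(\eps^{-1}\log(1/\eps)\,n\log n)$, which follows from the tree covers of Chang et al.~\cite{treecover}. Theorem~\ref{thm:main} removes the factor $\log(1/\eps)$ from this bound as well.

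Several of our tools are borrowed. The counting argument is a backwards analysis~\cite{seidel} in the style of Clarkson and Shor~\cite{cs}. Giving each disk a unique point of highest priority is the idea behind conflict-free colorings~\cite{elrs}, and covers by stars yield two-hop spanners of intersection graphs~\cite{ch}. The shift by one third is from Chan~\cite{chan}. Thin strips in $O(1/\eps)$ directions appear in~\cite{treecover}, and Ashur and Har-Peled~\cite{ah} used Delaunay graphs of narrow straight-sided trapezoids to build local spanners.

Section~\ref{s:pre} defines the shapes and gives their basic properties. Sections~\ref{s:del} and~\ref{s:main} carry out the two steps above. Section~\ref{s:lb} contains the lower bounds, and Section~\ref{s:con} lists the remaining questions.

\section{Preliminaries}\label{s:pre}

All disks are closed. We write $\partial D$ for the boundary of a disk $D$, and $D(s,t)$ for the disk with diameter $st$. We scale $\pset$ so that its diameter is at most $1$, and fix an integer $k\ge30$. For $j=0,\dots,k-1$, \emph{frame $j$} is the standard coordinate frame rotated by $j\pi/k$. Once a frame is chosen, $x_a$ and $y_a$ denote the coordinates of a point $a$ in it.

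\paragraph*{Geometric Inequalities}
The next lemma says where the middle vertex of a two-edge path should lie.

\begin{lm}\label{lm:path}
Let $c\in D(s,t)$. Then the path $sct$ is angle-monotone of width $\pi/2$. If moreover $s,c,t$ lie in a strip of width $w$, then $|sc|+|ct|\le|st|+2w$.
\end{lm}
\begin{proof}
The condition $c\in D(s,t)$ is equivalent to $\langle c-s,\,t-c\rangle\ge0$, which is the first claim. For the second, take the $x$-axis parallel to the strip, and let $o$ be the midpoint of $st$. Then
\[
|x_s-x_c|+|x_c-x_t|=\max\{|x_s-x_t|,\ 2|x_c-x_o|\}\le|st|,
\]
while $|y_s-y_c|+|y_c-y_t|\le2w$. The length of the path is at most the sum of these two quantities.
\end{proof}

\paragraph*{Curved Trapezoids}
A \emph{dyadic strip} of frame $j$, shift $r\in\{0,1\}$ and width $w=2^i$, where $i\le0$ is an integer, is a set
\[
\Sigma=\{a\in\R^2\mid r/3+\ell w\le y_a<r/3+(\ell+1)w\},\qquad \ell\in\mathbb{Z},
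\]
with coordinates taken in frame $j$. Two dyadic strips of the same frame and shift are either disjoint or nested.

\begin{defi}[Curved Trapezoid]\label{def:ct}
A \emph{curved trapezoid} is a set $T=D\cap\Sigma$, where $\Sigma$ is a dyadic strip of width $w=2^i$, and $D$ is a disk whose center lies in $\Sigma$ and whose radius $\rho$ satisfies
\[
kw/20<\rho\le kw/10 .
\]
Its \emph{type} consists of the frame of $\Sigma$, the shift of $\Sigma$ and the parity of $i$. The family of all curved trapezoids is denoted by $\T_k$.
\end{defi}

There are $4k$ types, and every curved trapezoid is convex. Let $o$ be the center of $D$. Since $k\ge30$, we have $\rho>3w/2$. Hence $\partial D\cap\Sigma$ consists of the two arcs
\[
x=x_o\pm\sqrt{\rho^2-(y-y_o)^2},
\]
where $y$ ranges over the strip. We call them the \emph{ends} of $T$. Each end is monotone in $y$ and is shorter than a half-circle. Two points on different ends are at distance at least $2\sqrt{\rho^2-w^2}>\rho$.

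Every pair of points has a curved trapezoid suited to it.

\begin{lm}\label{lm:cover}
For distinct $s,t\in\pset$ there is a dyadic strip $\Sigma$ of width less than $10|st|/k$ that contains $s$ and $t$, and for which $T(s,t):=D(s,t)\cap\Sigma$ is a curved trapezoid.
\end{lm}
\begin{proof}
Let $L=|st|$, and let $w=2^i$ be the power of two in $[5L/k,10L/k)$. Since $L\le 1$, we have $i\le0$. Choose a frame whose $x$-axis makes an angle of at most $\pi/(2k)$ with the line $st$. Then
\[
|y_s-y_t|\le\frac{\pi L}{2k}<\frac{5L}{3k}\le\frac w3 .
\]
Consider the strips of width $w$ in this frame. The distance between a boundary line of shift $0$ and one of shift $1$ is $w\,|2^{-i}/3+\ell|$ for some integer $\ell$. This is at least $w/3$, because $2^{-i}$ is an integer not divisible by $3$. So the segment $st$ cannot meet boundary lines of both shifts, and some strip $\Sigma$ contains it. The center of $D(s,t)$ lies in $\Sigma$, and its radius $L/2$ lies in $(kw/20,kw/10]$.
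\end{proof}

When several strips qualify, we fix one by a rule that depends only on $\{s,t\}$. The following lemma lets us compare trapezoids of different sizes.

\begin{lm}\label{lm:cap}
Let $T_1=D_1\cap\Sigma_1$ and $T_2=D_2\cap\Sigma_2$ be curved trapezoids of the same type with $\Sigma_1\subsetneq\Sigma_2$. Let $a',b'$ be distinct points of $T_1\cap\partial D_2$. Then one of the two closed caps into which the chord $a'b'$ divides $D_2$ is contained in $T_1$.
\end{lm}
\begin{proof}
Let $w_1,w_2$ be the widths and $\rho_1,\rho_2$ the radii. The exponents of the widths have the same parity, so $w_1\le w_2/4$. Therefore
\[
2\rho_1\le kw_1/5\le kw_2/20<\rho_2 .
\]
Both $a'$ and $b'$ lie in $\partial D_2\cap\Sigma_2$, and $|a'b'|\le2\rho_1<\rho_2$. Thus they lie on the same end of $T_2$. Let $A$ be the part of this end between them. It is the shorter of the two arcs of $\partial D_2$ from $a'$ to $b'$.

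The arc $A$ is monotone in $y$ and its endpoints lie in $\Sigma_1$, so $A\subset\Sigma_1$. The set $D_1\cap\partial D_2$ is a connected arc that contains $a'$ and $b'$. Its diameter is less than $\rho_2$, so it cannot contain the longer arc between them, and hence it contains $A$. It follows that $A\subset T_1$. By convexity, $T_1$ contains the cap that is the convex hull of $A$.
\end{proof}

\section{Trapezoidal Delaunay Graphs}\label{s:del}

We now introduce the intermediate graph. It is not itself claimed to be angle-monotone. What we need is that it is sparse on every subset of $\pset$.

\begin{defi}[Delaunay Graph of a Family]\label{def:del}
Let $\F$ be a family of subsets of the plane, and let $X$ be a finite point set. The graph $\Del_\F(X)$ has vertex set $X$, and has an edge $ab$ whenever some $F\in\F$ satisfies $F\cap X=\{a,b\}$. Such an $F$ is a \emph{witness} for $ab$. We call $\Del_{\T_k}(X)$ the \emph{trapezoidal Delaunay graph} of $X$.
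\end{defi}

\begin{lm}\label{lm:plane}
Let $\F$ be the family of all disks, or the family of all curved trapezoids of one type. Then $\Del_\F(X)$ is a plane graph for every finite set $X$. Consequently, $\Del_{\T_k}(X)$ has at most $12k|X|$ edges.
\end{lm}
\begin{proof}
Witnesses are convex, so no point of $X$ lies in the relative interior of an edge. If the graph is not plane, there are therefore four distinct points $a,b,c,d$ such that the edges $ab$ and $cd$ cross transversally at a point $z$ interior to both. Let their witnesses be $T_1=D_1\cap\Sigma_1$ and $T_2=D_2\cap\Sigma_2$, where for the family of disks we put $\Sigma_1=\Sigma_2=\R^2$. Both $\Sigma_1$ and $\Sigma_2$ contain $z$, so they are nested, and we may assume that $\Sigma_1\subseteq\Sigma_2$. The points $a,b$ lie in $\Sigma_2$ but not in $T_2$, so they lie outside $D_2$. We distinguish two cases.
\begin{enumerate}
\item $\Sigma_1=\Sigma_2$. In this case $c,d$ also lie outside $D_1$. Let $o_i$ and $\rho_i$ be the center and radius of $D_i$. The function
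\[
f(u)=\bigl(|uo_1|^2-\rho_1^2\bigr)-\bigl(|uo_2|^2-\rho_2^2\bigr)
\]
is affine. It is negative at $a$ and $b$, so $f(z)<0$. It is positive at $c$ and $d$, so $f(z)>0$. This is a contradiction.

\item $\Sigma_1\subsetneq\Sigma_2$. The point $z$ is interior to the segment $cd\subset D_2$, and hence interior to $D_2$. So the segment $ab$ meets $\partial D_2$ in two distinct points $a',b'$, which lie in $T_1$ by convexity. The points $c,d\in D_2$ are on opposite sides of the line $ab$, so each of the two caps cut off by $a'b'$ contains one of them. By Lemma~\ref{lm:cap}, one of $c,d$ lies in $T_1$. This contradicts $T_1\cap X=\{a,b\}$.
\end{enumerate}
A plane graph on $X$ has at most $3|X|$ edges. The last statement follows by summing over the $4k$ types.
\end{proof}

\section{Two Edges Suffice for Every Pair}\label{s:main}

Let $\F$ be a family of sets. Suppose that each unordered pair $\{s,t\}\subset\pset$ has been assigned a set $F(s,t)\in\F$ containing $s$ and $t$. We build a graph $G$ as follows.

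\begin{center}
\begin{minipage}{0.85\linewidth}
\begin{tabbing}
\hspace*{0.8cm}\=\kill
Choose a uniformly random ordering $p_1,\dots,p_n$ of $\pset$.\\
For each pair $\{s,t\}$ of distinct points:\\
\> Let $c(s,t)$ be the earliest point of $\pset\cap F(s,t)$;\\
\> Join $c(s,t)$ to each of $s,t$ that is different from it.
\end{tabbing}
\end{minipage}
\end{center}

Each pair is then joined by the path through $c(s,t)$, which is a single edge when $c(s,t)\in\{s,t\}$. There are quadratically many pairs, but they share their edges.

\begin{lm}\label{lm:count}
Suppose that $\Del_\F(X)$ has at most $\kappa|X|$ edges for every $X\subseteq\pset$. Then the expected number of edges of $G$ is at most $2\kappa n\ln n$.
\end{lm}
\begin{proof}
Fix indices $i<j$, and let $X=\{p_1,\dots,p_i,p_j\}$. Suppose that $p_ip_j$ is an edge of $G$. It was added for some pair $\{s,t\}$, and $c(s,t)$ is the earlier of its two endpoints. Thus $F(s,t)$ contains $p_i$ and $p_j$, but none of $p_1,\dots,p_{i-1}$. In other words, $F(s,t)$ is a witness for the edge $p_ip_j$ in $\Del_\F(X)$.

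Now condition on the set $X$. This fixes the graph $\Del_\F(X)$, while $\{p_i,p_j\}$ is a uniformly random pair among the $i+1$ points of $X$. Therefore
\[
\Pr[\,p_ip_j\text{ is an edge of }G\,]\le\frac{\kappa(i+1)}{\binom{i+1}{2}}=\frac{2\kappa}{i}.
\]
Summing over all $i<j$, the expected number of edges is at most
\[
2\kappa\sum_{i=1}^{n}\frac{n-i}{i}=2\kappa n\sum_{i=2}^{n}\frac1i\le2\kappa n\ln n.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{restated}[restated]
Every set of $n\ge2$ points in the plane has a graph with at most $6n\ln n$ edges in which every two points $s,t$ are joined by an angle-monotone path of width $\pi/2$ with at most two edges. For every integer $k\ge30$, it has such a graph with at most $24kn\ln n$ edges in which these paths also have length at most $(1+20/k)|st|$.
\end{restated}
\begin{proof}
For the first statement, let $\F$ be the family of disks and let $F(s,t)=D(s,t)$. Lemma~\ref{lm:plane} gives $\kappa=3$. By Lemma~\ref{lm:count}, some ordering produces at most $6n\ln n$ edges. The path through $c(s,t)$ has width $\pi/2$ by Lemma~\ref{lm:path}.

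For the second statement, let $\F=\T_k$, and let $F(s,t)$ be the trapezoid $T(s,t)$ of Lemma~\ref{lm:cover}. Now $\kappa=12k$, so some ordering produces at most $24kn\ln n$ edges. The point $c(s,t)$ lies in $D(s,t)$, and it lies together with $s$ and $t$ in a strip of width less than $10|st|/k$. Lemma~\ref{lm:path} gives both the width and the length of the path.
\end{proof}

One run of the construction takes $O(n^3)$ time when implemented directly, and by Markov's inequality it exceeds twice the stated size with probability at most $1/2$. The paths can also be found locally. If $t$ is not adjacent to $s$, then $c(s,t)$ is the earliest neighbor of $s$ inside $F(s,t)$. So $s$ needs to know only the position of $t$, and the positions and ranks of its own neighbors. Finally, neither edge of the path is longer than $st$. Hence deleting all edges longer than a given radius leaves a graph with the same guarantees for every pair within that radius, as is required for unit disk graphs.

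\section{Lower Bounds}\label{s:lb}

A simple example shows that $\pi/2$ is the smallest width at which a subquadratic bound is possible.

\begin{lm}\label{lm:width}
For every $\gamma<\pi/2$ and every $n$, there is a set of $n$ points on which every angle-monotone graph of width $\gamma$ has at least $\lfloor n^2/4\rfloor$ edges.
\end{lm}
\begin{proof}
Split the points as evenly as possible between the segments $\{0\}\times[0,1]$ and $\{M\}\times[0,1]$, where $M$ is so large that $\beta=\arctan(1/M)<\min\{\pi/4,\ \pi/2-\gamma\}$. Consider a path with at least two edges from one segment to the other. If it has a vertical edge, that edge makes an angle of at least $\pi/2-\beta>\gamma$ with an edge between the segments. Otherwise two consecutive edges go between the segments in opposite directions, and their vectors make an angle of at least $\pi-2\beta>\gamma$. So every pair of points on different segments must be an edge.
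\end{proof}

For two-edge paths, the length condition alone forces almost as many edges as Theorem~\ref{thm:main} uses. The proof adds a dependence on $\eps$ to the usual recursive argument for $\Omega(n\log n)$.

\begin{thm}\label{thm:lb}
Let $\eps>0$, $m=\max\{1,\lfloor1/(10\eps)\rfloor\}$ and $n\ge2m$. There is a set of $n$ points with the following property. If a graph joins every two of its points $s,t$ by a path with at most two edges and length at most $(1+\eps)|st|$, then the number of its edges is at least
\[
\frac{mn\ln n}{8\ln(2m)} .
\]
\end{thm}
\begin{proof}
Let $B$ consist of the points $(0,i/(2m))$ and $(1,i/(2m))$ for $0\le i<m$. Let $u,v\in B$ lie in different columns, and let $z\in B$ be a third point, say in the column of $u$. Such a point exists only when $m\ge2$, and then $1/(4m)\ge 2.5\eps$. As a point moves along this column, its distance to $v$ changes at rate at most $1/2$. Since $|uv|<2$, we get
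\begin{equation}\label{eq:detour}
|uz|+|zv|\ge|uv|+\frac{|uz|}{2}\ge|uv|+\frac1{4m}>(1+\eps)|uv| .
\end{equation}

Let $\pset_0$ be a single point. Obtain $\pset_h$ from $B$ by replacing each point with a scaled copy of $\pset_{h-1}$, called a \emph{cluster}. Choose the scale so small that two conditions hold. First, the strict inequality between the two sides of~\eqref{eq:detour} holds for arbitrary representatives of the three clusters. Second, no path of stretch at most $1+\eps$ between two points of one cluster leaves that cluster. Let $E_h$ be the minimum number of edges of a graph on $\pset_h$ that has the required paths.

Take clusters $U$ and $V$ in different columns. Suppose that some $s\in U$ has no neighbor in $V$, and some $t\in V$ has no neighbor in $U$. Then $st$ is not an edge, and the middle vertex of a two-edge path from $s$ to $t$ lies in neither $U$ nor $V$. By the first condition, such a path is too long. Hence there are at least $|U|=|V|=(2m)^{h-1}$ edges between $U$ and $V$. By the second condition, each cluster contains at least $E_{h-1}$ edges. Thus
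\[
E_h\ge2mE_{h-1}+m^2(2m)^{h-1},\qquad\text{and so}\qquad E_h\ge\frac{hm}{2}\,(2m)^h .
\]

Finally let $h=\lfloor\log_{2m}n\rfloor\ge\frac12\log_{2m}n$. Place $\lfloor n/(2m)^h\rfloor$ copies of $\pset_h$ far from each other, and put any remaining points far from all of them. The copies contain at least $n/2$ points, so at least $hmn/4$ edges are needed.
\end{proof}

For $\eps\le1/2$ and $n\ge1/\eps$, this bound is $\Omega\bigl(\eps^{-1}n\log n/\log(1/\eps)\bigr)$. For any constant stretch it is $\Omega(n\log n)$. Since increasing-chord paths have constant stretch, the optimal size with two-edge paths is $\Theta(n\log n)$, both for increasing-chord graphs and for angle-monotone graphs of width $\pi/2$.

\section{Conclusion and Future Work}\label{s:con}

We answered Question~\ref{q} by showing that $O(n\log n)$ edges suffice for width $\pi/2$, and therefore for increasing chords. Using curved trapezoids in place of disks brings the stretch down to $1+\eps$, at the cost of a factor $O(1/\eps)$ in the size. The result is specific to the plane. In $\R^3$ there are point sets with quadratically many pairs whose diametral balls are empty~\cite{gabriel3}, and each such pair must be an edge of every increasing-chord graph.

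The following questions remain.
\begin{itemize}
\item Do $O(n)$ edges suffice when paths may have any number of edges? The question of Alamdari et al.~\cite{alamdari}, whether a plane graph suffices for increasing chords, is stronger still, and our method does not address it.
\item For two-edge paths of stretch $1+\eps$, the bounds of Theorems~\ref{thm:main} and~\ref{thm:lb} differ by a factor of order $\log(1/\eps)$. Which is the correct one?
\item Can the second graph of Theorem~\ref{thm:main} be built deterministically in time close to its size?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{alamdari} S.~Alamdari, T.~M. Chan, E.~Grant, A.~Lubiw and V.~Pathak. Self-approaching graphs. In \emph{Graph Drawing}, 2012.

\bibitem{arya} S.~Arya, G.~Das, D.~M. Mount, J.~S. Salowe and M.~Smid. Euclidean spanners: short, thin, and lanky. In \emph{STOC}, 1995.

\bibitem{ah} S.~Ashur and S.~Har-Peled. Local spanners revisited. arXiv:2201.01715, 2022.

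\bibitem{bd} M.~Bauer and M.~Damian. An infinite class of sparse-Yao spanners. In \emph{SODA}, 2013.

\bibitem{bonichon} N.~Bonichon, P.~Bose, P.~Carmi, I.~Kostitsyna, A.~Lubiw and S.~Verdonschot. Gabriel triangulations and angle-monotone graphs: local routing and recognition. In \emph{Graph Drawing}, 2016.

\bibitem{cg} T.-H.~H. Chan and A.~Gupta. Small hop-diameter sparse spanners for doubling metrics. In \emph{SODA}, 2006.

\bibitem{chan} T.~M. Chan. Approximate nearest neighbor queries revisited. \emph{Discrete Comput. Geom.}, 20, 1998.

\bibitem{ch} T.~M. Chan and Z.~Huang. Constant-hop spanners for more geometric intersection graphs, with even smaller size. In \emph{SoCG}, 2023.

\bibitem{treecover} H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon and C.~Than. Optimal Euclidean tree covers. In \emph{SoCG}, 2024.

\bibitem{gabriel3} B.~Chazelle, H.~Edelsbrunner, L.~J. Guibas, J.~E. Hershberger, R.~Seidel and M.~Sharir. Selecting heavily covered points. \emph{SIAM J. Comput.}, 23, 1994.

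\bibitem{cs} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4, 1989.

\bibitem{dfg} H.~R. Dehkordi, F.~Frati and J.~Gudmundsson. Increasing-chord graphs on point sets. \emph{J. Graph Algorithms Appl.}, 19, 2015.

\bibitem{elrs} G.~Even, Z.~Lotker, D.~Ron and S.~Smorodinsky. Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks. \emph{SIAM J. Comput.}, 33, 2003.

\bibitem{lz} J.~Li and W.~Zhan. Almost all even Yao-Yao graphs are spanners. arXiv:1604.05814, 2016.

\bibitem{lm} A.~Lubiw and D.~Mondal. Construction and local routing for angle-monotone graphs. In \emph{WG}, 2018.

\bibitem{ms} K.~Mastakas and A.~Symvonis. On the construction of increasing-chord graphs on convex point sets. In \emph{IISA}, 2015.

\bibitem{rote} G.~Rote. Curves with increasing chords. \emph{Math. Proc. Cambridge Philos. Soc.}, 115, 1994.

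\bibitem{seidel} R.~Seidel. Backwards analysis of randomized geometric algorithms. In \emph{New Trends in Discrete and Computational Geometry}, Springer, 1993.

\end{thebibliography}

\end{document}
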